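\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Galois groups of Hopf coactions on fields and central simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero, we construct for all $n\ge 1$ and $\ell\ge 2$ a Hopf algebra of dimension $\ell^{n^2}$ which coacts on the symmetric polynomials in $t_1,\dots,t_n$, and whose invariants are the symmetric polynomials in $t_1^\ell,\dots,t_n^\ell$. We deduce that a field extension is the extension of invariants of a finite dimensional Hopf algebra whenever its Galois group is a transitive subgroup of $(\mathbb Z/\ell)^n\rtimes S_n$, acting on $(\mathbb Z/\ell)^n$. In particular, this holds for all extensions of degree at most $4$, and for infinitely many extensions with a nonsolvable Galois group and no intermediate fields. It also follows that every finite group is a quotient of the Galois group of a coaction on a field of a Hopf algebra whose dimension is a power of $2$. For central simple algebras we solve the inverse problem completely: every Galois bimodule comes from a Hopf coaction, up to multiples and passage to matrices.
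\end{abstract}

\maketitle

\section{Introduction}

Our aim is to show that finite dimensional Hopf algebras can coact on fields with Galois groups far outside the reach of the previously known constructions. Let $k$ be an algebraically closed field of characteristic zero, and let a finite dimensional Hopf algebra $K$ over $k$ coact on a central simple algebra with center $Q$. Etingof \cite{E}, extending work of Skryabin \cite{S} on commutative algebras, proved that the degree of $Q$ over the field of central invariants $Q^K$ is finite and divides $\dim K$. He called the Galois group of the Galois closure of $Q/Q^K$ the {\it Galois group of the coaction}, and proposed its study. The basic problem is to decide which extensions and which groups occur. For coactions on fields, it is a part of the problem of Etingof and Walton \cite{EW1,EW2} of finding the finite quantum symmetries of commutative domains.

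In the two main classes studied so far, coactions on fields give only Galois extensions. If $K$ is semisimple, then the coaction comes from an action of a finite group \cite{EW1}. If $K^*$ is pointed, then the invariants are those of the group of grouplike elements of $K^*$ (\cite{EW2}, Section 3). A non-Galois example is given in \cite{EW2} and \cite{E}, Subsection 3.4; there $\dim K=m^2n$, and the Galois group is $(\mathbb Z/m)^n\rtimes\mathbb Z/n$. In all these cases $Q/Q^K$ is a tower of Galois extensions, and every prime dividing the order of the Galois group divides $\dim K$.

We show that both properties fail in general. Let $G=G(\ell,d,n)$ be a group from the infinite series of complex reflection groups. Its subgroup $S_n$ is almost never normal. Nevertheless, we prove in Theorem \ref{main} that there is a Hopf algebra of dimension $\ell^{n^2}/d$ which plays the role of the quotient $G/S_n$: it coacts on $k[t_1,\dots,t_n]^{S_n}$ with invariants $k[t_1,\dots,t_n]^G$. Moreover, the same Hopf algebra coacts, with invariants $F$, on {\it every} field extension $L/F$ whose Galois group is a subgroup of $G$ acting on $G/S_n$. This can be viewed as a Kummer theory for non-normal extensions, the usual Kummer theory being the case $n=1$.

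As a consequence, any finite extension of a function field $F$ lies in the Galois closure of an extension $L/L^K$ with $L^K=F$ and $\dim K$ a power of $2$ (Corollary \ref{allgroups}). We also obtain coactions with nonsolvable Galois groups for which $L/L^K$ has no intermediate fields (Corollary \ref{primitive}), and realize all extensions of degree at most $4$ (Corollary \ref{quartic}).

For central simple algebras the problem turns out to be easier, and we solve it completely. Theorem \ref{csa} says that any finite extension $Q/F$ and any Brauer class over $Q$ occur together. This gives a converse to the construction of Galois bimodules from coactions in \cite{E}. For fields we do not obtain a complete answer. In particular, we do not know whether the generic extension of degree $5$ occurs.

The construction is based on the Cremmer--Gervais $R$-matrix \cite{CG}. We use it to lift the correspondence ``multiply one root of a polynomial by $q$'' to a representation of Manin's universal bialgebra of a polynomial ring. The main point is that for a root of unity $q$, this representation and its tensor powers generate a finite dimensional Hopf algebra. To prove this, we run the argument of \cite{S,E} backwards. We first exhibit invariants over which the polynomial ring is integral, and deduce that certain commutative coideal subalgebras are finite dimensional. Then we show, using the Yang--Baxter equation, that the whole bialgebra is a product of $n+1$ of them.

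Several ingredients are known. The relation between the Cremmer--Gervais matrix and Vandermonde matrices, which underlies Lemma \ref{eigen}, goes back to \cite{CG}. For its realization by operators on polynomials see \cite{EH,J}. Hodges \cite{Ho} showed that its quantum symmetric algebra is a twist of a commutative polynomial ring. Finite dimensional Hopf algebras attached to Belavin--Drinfeld triples were obtained by twisting small quantum groups in \cite{EN,N}.\footnote{We expect our Hopf algebras to be $\mathfrak{gl}_n$-versions of the ones attached there to the Cremmer--Gervais triple. We neither prove nor use this, and we need no restrictions on $\ell$.} To our knowledge, the coactions on fields constructed below and the results on their invariants and Galois groups are new.

Section 2 contains the construction of the Hopf algebras and the computation of their dimension. In Section 3 we prove the main theorem and give consequences and examples. Section 4 treats central simple algebras.

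\section{The Hopf algebras $K_{n,\ell}$}

All fields are assumed to contain $k$, and $\otimes$ means $\otimes_k$. We fix integers $n\ge 1$, $\ell\ge 2$ and a primitive $\ell$-th root of unity $q\in k$. For basic facts on Hopf algebras we refer to \cite{Mo}.

\subsection{The Cremmer--Gervais operator}

Let $\sigma$ be the automorphism of $k[x,y]$ which exchanges $x$ and $y$. Define operators on $k[x,y]=k[x]\otimes k[y]$ by
$$
\pi(P)=\frac{xP-y\,\sigma(P)}{x-y},\qquad R=1+(q-1)\pi,\qquad \check R=\sigma R.
$$
Since $\pi$ is a projection onto the symmetric polynomials, $R$ is invertible. Explicitly,
\begin{equation}\label{Rform}
(RP)(x,y)=\frac{(y-qx)P(x,y)-(1-q)yP(y,x)}{y-x}.
\end{equation}
Hence
$$
\check R=q+\frac{x-qy}{x-y}(\sigma-1)
$$
is the Demazure--Lusztig operator. It satisfies the braid relation \cite{L}, which means that
\begin{equation}\label{ybe}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}
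\end{equation}
on polynomials in three variables.

Expanding the quotient that defines $\pi$, we get $\pi(x^ay^j)=\sum_i(X_{ij}x^a)y^i$, where
\begin{equation}\label{X}
X_{ij}x^a=\begin{cases}
x^{a+j-i},& j\le i\le a,\\
-x^{a+j-i},& a<i<j,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
Let $V$ be the space of polynomials in one variable of degree $<n$, and $W$ the space of those of degree $\le n$. By (\ref{X}), $R$ restricts to invertible operators on $V\otimes W$ and $W\otimes W$. On $V\otimes W$ we have
$$
R(p\otimes y^j)=\sum_{i=0}^n r_{ij}p\otimes y^i,\qquad r_{ij}:=\delta_{ij}+(q-1)X_{ij}\in{\rm End}(V).
$$

Let $A=k[a_0,\dots,a_n]$ be the algebra of polynomial functions on $W$, where $a_i(f)$ is the coefficient of $y^i$ in $f$. Let $\Omega\supset k$ be an algebraically closed field.

\begin{definition}
A polynomial $f\in\Omega\otimes W$ is {\it regular} if $f=c\prod_{s=1}^n(y-t_s)$, where $c\ne0$ and $t_1^\ell,\dots,t_n^\ell$ are nonzero and distinct. For such $f$ (with a fixed ordering of the roots) and $\mathbf m\in\mathbb Z^n$, we put
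$$
f^{\mathbf m}=c\prod_{s=1}^n(y-q^{m_s}t_s),\qquad |\mathbf m|=m_1+\dots+m_n.
$$
\end{definition}

Regular polynomials are Zariski dense, and if $f$ is regular then so is $f^{\mathbf m}$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb Z^n$.

\begin{lemma}\label{eigen}
Let $f$ be regular. Then $\Omega\otimes V$ has a basis $v_1,\dots,v_n$ such that
$$
\sum_j a_j(f)r_{ij}v_s=a_i(f^{\mathbf e_s})v_s\quad\text{for all } i,s.
$$
\end{lemma}

\begin{proof}
Apply (\ref{Rform}) to $P=p(x)f(y)$, where $p\in\Omega\otimes V$, and set $x=t_s$. The second term in the numerator vanishes, so
$$
R(p\otimes f)(t_s,y)=p(t_s)f(y)\frac{y-qt_s}{y-t_s}=p(t_s)f^{\mathbf e_s}(y).
$$
Taking the coefficient of $y^i$, we see that the polynomial $\sum_ja_j(f)r_{ij}p$ takes the value $a_i(f^{\mathbf e_s})p(t_s)$ at $t_s$. So we can take the Lagrange interpolation basis for the nodes $t_1,\dots,t_n$.
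\end{proof}

\subsection{The bialgebra $K_{n,\ell}$ and its coaction}

Let $\mathcal M$ be Manin's universal bialgebra coacting linearly on $A$ (\cite{Ma}). It has generators $c_{ij}$, $0\le i,j\le n$, and its defining relations say that the elements
$$
\rho(a_i):=\sum_ja_j\otimes c_{ij}\in A\otimes\mathcal M
$$
commute with each other. The coproduct and counit are given by
\begin{equation}\label{cop}
\Delta(c_{ij})=\sum_h c_{hj}\otimes c_{ih},\qquad\varepsilon(c_{ij})=\delta_{ij},
\end{equation}
and $\rho$ makes $A$ a right $\mathcal M$-comodule algebra.

By Lemma \ref{eigen}, the operators $\sum_ja_j(f)r_{ij}$, $0\le i\le n$, commute for regular $f$, hence for all $f$. Therefore $V$ is an $\mathcal M$-module, with $c_{ij}$ acting by $r_{ij}$.

\begin{definition}
We denote by $K=K_{n,\ell}$ the image of $\mathcal M$ in $\prod_{m\ge0}{\rm End}(V^{\otimes m})$.
\end{definition}

The algebra $K\otimes K$ acts faithfully on $\bigoplus_{m,m'}V^{\otimes m}\otimes V^{\otimes m'}$, and $\varepsilon$ is the action on $V^{\otimes 0}$. Thus $K$ is a quotient bialgebra of $\mathcal M$. We keep the notation $c_{ij}$ for its generators and $\rho$ for its coaction on $A$.

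For $f\in\Omega\otimes W$, let $\rho_f:A\to\Omega\otimes K$ be the composition of $\rho$ with evaluation at $f$. If $U$ is a $K$-module, let $U_f$ be the space $\Omega\otimes U$, regarded as an $\Omega\otimes A$-module via $\rho_f$. Let $\Omega_f$ be the one-dimensional $\Omega\otimes A$-module given by evaluation at $f$.

\begin{lemma}\label{orbit}
If $f$ is regular, then $(V^{\otimes m})_f$ is a direct sum of the modules $\Omega_{f^{\mathbf m}}$ with $\mathbf m\in\mathbb Z_{\ge0}^n$ and $|\mathbf m|=m$, each taken at least once.
\end{lemma}

\begin{proof}
By Lemma \ref{eigen}, $V_f\cong\bigoplus_s\Omega_{f^{\mathbf e_s}}$. Coassociativity of $\rho$ gives $\Delta\circ\rho_f=(\rho_f\otimes1)\circ\rho$. Hence $(V\otimes U)_f\cong\bigoplus_sU_{f^{\mathbf e_s}}$ for any $K$-module $U$, and the lemma follows by induction on $m$.
\end{proof}

Define homogeneous polynomials $b_0,\dots,b_n\in A$ of degree $\ell$ by
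$$
\prod_{h=0}^{\ell-1}f(q^hy)=\sum_{i=0}^nb_i(f)y^{\ell i}.
$$
Their only common zero is $f=0$. Also, $b_0=a_0^\ell$ and $b_n=\pm a_n^\ell$.

\begin{corollary}\label{inv}
The elements $a_n,b_0,\dots,b_n$ are $K$-invariant. Moreover, $\rho(a_0)=a_0\otimes g$, where $g=c_{00}$ acts on $V^{\otimes m}$ by the scalar $q^m$. Thus $g$ is a central grouplike element of order $\ell$.
\end{corollary}

\begin{proof}
For regular $f$ we have $a_n(f^{\mathbf m})=a_n(f)$, $b_i(f^{\mathbf m})=b_i(f)$, and $a_0(f^{\mathbf m})=q^{|\mathbf m|}a_0(f)$. An element of $A\otimes K$ is determined by the action on the spaces $V^{\otimes m}$ of its values at regular points $f\in W$. So the statement follows from Lemma \ref{orbit}.
\end{proof}

\subsection{Finite dimensionality}

Let $U_j\subset K$ be the span of $c_{0j},\dots,c_{nj}$, and let $O_j$ be the subalgebra generated by $U_j$. Then $O_j=\rho_{y^j}(A)$.\footnote{These are the coideal subalgebras attached to points in \cite{S}.}

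\begin{lemma}\label{cols}
One has $\dim O_0\le\ell^n$, and $\dim O_j\le\ell^{n-1}$ for $1\le j\le n$.
\end{lemma}

\begin{proof}
Suppose the top degree components of $n+1$ elements of $A$ have no common zero other than $0$. Then by Bezout's theorem, the codimension of the ideal generated by these elements is the product of their degrees.

By Corollary \ref{inv}, the kernel of $\rho_{y^j}$ contains $a_n-a_n(y^j)$ and $b_i-b_i(y^j)$ for $0\le i\le n-1$. The top degree components $a_n,b_0,\dots,b_{n-1}$ have no common zero other than $0$, so $\dim O_j\le\ell^n$. If $j\ge1$, then the kernel also contains $a_0$, which we can use in place of $b_0=a_0^\ell$. This gives $\dim O_j\le\ell^{n-1}$.
\end{proof}

Let $C=\sum_{i,j}c_{ij}\otimes E_{ij}\in K\otimes{\rm End}(W)$, where $E_{ij}$ is the matrix unit sending $y^j$ to $y^i$. By (\ref{cop}),
\begin{equation}\label{mono}
C|_{V^{\otimes m}\otimes W}=R_{m,m+1}\cdots R_{2,m+1}R_{1,m+1}.
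\end{equation}

\begin{lemma}\label{straight}
For $i<j$ one has
$$
U_jU_i\subset U_iU_j+\sum_{i<h<j}U_{i+j-h}U_h.
$$
\end{lemma}

\begin{proof}
Consider the element $T=C_{13}C_{12}\in K\otimes{\rm End}(W\otimes W)$. By (\ref{mono}), it acts on $V^{\otimes m}\otimes W\otimes W$ as the product of the operators $R_{u,m+2}R_{u,m+1}$, $u=m,\dots,1$. By (\ref{ybe}), each of them commutes with $\check R_{m+1,m+2}$. Hence $T$ commutes with $1\otimes\check R$.

For $z\in W\otimes W$, let $U(z)$ be the smallest subspace of $K$ such that $T(1\otimes z)$ lies in $U(z)\otimes W\otimes W$. Since $\check R$ is invertible and commutes with $T$, we have $U(\check Rz)=U(z)$. Also, $U(y^i\otimes y^j)=U_jU_i$ for all $i,j$. It remains to note that for $i<j$, formula (\ref{X}) gives
$$
\check R(y^i\otimes y^j)=y^j\otimes y^i+(1-q)\sum_{i<h<j}y^h\otimes y^{i+j-h}.
$$
\end{proof}

\begin{proposition}\label{upper}
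One has $K=O_0O_1\cdots O_n$. In particular, $\dim K\le\ell^{n^2}$.
\end{proposition}

\begin{proof}
The algebra $K$ is spanned by the products $U_{j_1}\cdots U_{j_N}$. If $j_u>j_{u+1}$ for some $u$, apply Lemma \ref{straight} to these two factors. The first resulting product has the same value of $\sum_u j_u^2$ and fewer inversions, and the others have a smaller value of $\sum_u j_u^2$. So by induction $K$ is spanned by the products with $j_1\le\dots\le j_N$. Now Lemma \ref{cols} gives $\dim K\le\ell^n(\ell^{n-1})^n=\ell^{n^2}$.
\end{proof}

\subsection{The antipode}

\begin{proposition}\label{hopf}
The bialgebra $K$ is a Hopf algebra.
\end{proposition}

\begin{proof}
Let $K^{\rm cop}$ be $K$ with the opposite coproduct. For a right $K^{\rm cop}$-comodule $Y$, define $\gamma_Y\in{\rm End}(Y\otimes K)$ by $\gamma_Y(v\otimes z)=v_{(0)}\otimes v_{(1)}z$. The class of comodules for which $\gamma_Y$ is surjective contains the trivial comodule and is closed under direct sums, tensor products, and quotients.

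The formula $y^j\mapsto\sum_iy^i\otimes c_{ij}$ makes $W$ a right $K^{\rm cop}$-comodule, and $\gamma_W$ is multiplication by $C$ (with the tensor factors exchanged). By (\ref{mono}), $C$ acts invertibly on a faithful module over the finite dimensional algebra $K\otimes{\rm End}(W)$. Thus $C$ is invertible, and $\gamma_W$ is surjective.

Since the matrix coefficients of $W$ generate $K$, the regular comodule $K^{\rm cop}$ is a quotient of a direct sum of tensor powers of $W$. So $\gamma_{K^{\rm cop}}$ is surjective, and hence bijective. This means that $K^{\rm cop}$ has an antipode. The antipode of a finite dimensional Hopf algebra is bijective, and its inverse is an antipode for $K$.
\end{proof}

\subsection{The dimension}

We will use two facts about pointed Hopf algebras.

(a) Let $H$ be a finite dimensional pointed Hopf algebra whose group $\Gamma$ of grouplike elements is abelian. Let $z_1,\dots,z_N\in H$ be linearly independent modulo $k\Gamma$. Suppose that $\Delta(z_i)=z_i\otimes1+\gamma_i\otimes z_i$ with $\gamma_i\in\Gamma$, and that $\Gamma$ acts on $z_i$ by conjugation through a character $\chi_i$. Then $\dim H\ge|\Gamma|\dim\mathfrak B$, where $\mathfrak B$ is the Nichols algebra of the diagonal braiding $\mathbf q(z_i,z_j)=\chi_j(\gamma_i)$. Indeed, $\mathfrak B\# k\Gamma$ embeds into the associated graded of $H$ for the coradical filtration (see \cite{AS}).

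(b) Suppose the braiding is of Cartan type $A_{n-1}\times A_{n-1}$, and all $\mathbf q(z_i,z_i)$ have order $\ell\ge2$. Then $\dim\mathfrak B=\ell^{n(n-1)}$. Namely, $\mathfrak B$ has one PBW generator of height $\ell$ for each positive root (see \cite{He} and \cite{AA}, Section 4.1).

\begin{proposition}\label{dim}
One has $\dim K=\ell^{n^2}$.
\end{proposition}

\begin{proof}
By Proposition \ref{upper}, only the lower bound is needed. We obtain it by a degeneration.

Grade $V$ by setting $\deg x^a=a^2$. This gives gradings on the algebras ${\rm End}(V^{\otimes m})$. Let $\mathcal F_w\subset\prod_m{\rm End}(V^{\otimes m})$ consist of the elements all of whose homogeneous components have degree $\le w$. By (\ref{X}), the operators $r_{ij}$ have the following properties.

(1) The operator $r_{ii}$ has degree $0$. It multiplies $x^a$ by $q$ if $a\ge i$, and fixes it otherwise.

(2) If $i>j$, then the components of $r_{ij}$ have degree $\le j^2-i^2$. Equality holds only for the term $x^i\mapsto(q-1)x^j$.

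(3) If $i<j$, then the components of $r_{ij}$ have degree $\le j^2-i^2-2(j-i)$. Equality holds only for the term $x^{i-1}\mapsto(1-q)x^{j-1}$.

The element $c_{ij}$ acts on $V^{\otimes m}$ by the sum of the operators $r_{j_1j_0}\otimes\dots\otimes r_{j_mj_{m-1}}$ over all sequences $j=j_0,j_1,\dots,j_m=i$. By (1)--(3), the components of such an operator have degree at most
$$
j^2-i^2-2\sum_u\max(j_{u-1}-j_u,0),
$$
and this bound is largest exactly for the monotone sequences. In particular, $K\subset\bigcup_w\mathcal F_w$. Thus the leading terms of the elements of $K$ span a subalgebra ${\rm gr}(K)$ of $\prod_m{\rm End}(V^{\otimes m})$, and $\dim{\rm gr}(K)=\dim K$.

Let $g_i$ be the leading term of $c_{ii}$, $0\le i\le n$. For $1\le i\le n-1$, let $e_i$ and $f_i$ be the leading terms of $c_{i,i-1}/(q-1)$ and $c_{i,i+1}/(1-q)$. On $V$, the element $g_i$ acts by $r_{ii}$, while $e_i$ and $f_i$ act by the matrix units $x^i\mapsto x^{i-1}$ and $x^{i-1}\mapsto x^i$. Since only monotone sequences contribute, their action on $V^{\otimes m}$ is given by iterating the formulas
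$$
\Delta(g_i)=g_i\otimes g_i,\qquad
\Delta(e_i)=e_i\otimes g_i+g_{i-1}\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes g_i+g_{i+1}\otimes f_i.
$$
So the subalgebra $H\subset{\rm gr}(K)$ generated by these elements is a bialgebra, for the same reason as $K$. It is generated by grouplike elements of finite order and skew-primitive elements. Hence it is a pointed Hopf algebra, whose group $\Gamma$ of grouplike elements is generated by the $g_i$.

We have $g_n=1$, and for $0\le a\le n-1$ the element $h_a=g_ag_{a+1}^{-1}$ multiplies $x^b$ by $q^{\delta_{ab}}$. Thus $\Gamma\cong(\mathbb Z/\ell)^n$. Put $e_i'=e_ig_i^{-1}$ and $f_i'=f_ig_i^{-1}$. These elements are linearly independent modulo $k\Gamma$, as they act on $V$ by nonzero multiples of distinct off-diagonal matrix units. They satisfy
$$
\Delta(e_i')=e_i'\otimes1+h_{i-1}\otimes e_i',\qquad
\Delta(f_i')=f_i'\otimes1+h_i^{-1}\otimes f_i',
$$
$$
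h_ae_j'h_a^{-1}=q^{\delta_{a,j-1}-\delta_{aj}}e_j',\qquad
h_af_j'h_a^{-1}=q^{\delta_{aj}-\delta_{a,j-1}}f_j'.
$$
Therefore
$$
\mathbf q(e_i',e_j')=q^{\delta_{ij}-\delta_{i,j+1}},\qquad
\mathbf q(f_i',f_j')=q^{-\delta_{ij}+\delta_{i,j-1}},\qquad
\mathbf q(e_i',f_j')\,\mathbf q(f_j',e_i')=1.
$$
This is a braiding of Cartan type $A_{n-1}\times A_{n-1}$ with diagonal entries $q^{\pm1}$. By (a) and (b), $\dim K\ge\dim H\ge\ell^n\ell^{n(n-1)}=\ell^{n^2}$.
\end{proof}

\section{Galois groups of coactions on fields}

\subsection{The main theorem}

Let $d$ be a positive divisor of $\ell$. Let $G=G(\ell,d,n)\subset GL_n(k)$ be the group generated by $S_n$ and the matrices ${\rm diag}(q^{m_1},\dots,q^{m_n})$ such that $d$ divides $|\mathbf m|$. Thus $[G:S_n]=\ell^n/d$. For $d=1$ we have $G=(\mathbb Z/\ell)^n\rtimes S_n$, and $G/S_n$ is the set $(\mathbb Z/\ell)^n$ with the affine action of $G$.

Define the Hopf algebra
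$$
K_d=K_{n,\ell}/(g^{\ell/d}-1),
$$
where $g$ is the central grouplike element from Corollary \ref{inv}. Recall that a coaction is {\it inner faithful} if it does not come from a coaction of a proper Hopf subalgebra.

\begin{theorem}\label{main}
(i) The Hopf algebra $K_d$ has dimension $\ell^{n^2}/d$. It coacts inner faithfully on $\Lambda=k[t_1,\dots,t_n]^{S_n}$, and
$$
\Lambda^{K_d}=k[t_1,\dots,t_n]^G.
$$

(ii) Let $L/F$ be a finite extension of fields containing $k$. Suppose that the ${\rm Gal}(\overline F/F)$-set ${\rm Hom}_F(L,\overline F)$ is isomorphic to $G/S_n$, with the action given by a continuous homomorphism $\alpha:{\rm Gal}(\overline F/F)\to G$. Then $L$ admits a coaction of $K_d$ such that $L^{K_d}=F$.
\end{theorem}

\begin{remark}\label{faithful}
The action of $G$ on $G/S_n$ is faithful unless $\ell=d=n=2$, since outside of this case $S_n$ acts faithfully on the diagonal subgroup of $G$. When it is faithful, the Galois group of the coaction in (i) is $G$, and the assumption of (ii) says that the Galois group of the Galois closure of $L/F$, as a permutation group, is a subgroup of $G$.
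\end{remark}

\subsection{Proof of Theorem \ref{main}}

We start with (i). The element $g^{\ell/d}$ generates a central Hopf subalgebra of dimension $d$, and $K$ is free over it by the Nichols--Zoeller theorem. So by Proposition \ref{dim}, $\dim K_d=\ell^{n^2}/d$. As an algebra, $K_d$ is the direct summand of $K$ on which $g^{\ell/d}=1$. Hence it acts faithfully on the direct sum of the $V^{\otimes m}$ with $m$ divisible by $d$.

Since $a_n$ is invariant, the coaction descends to $A/(a_n-1)$, the algebra of functions on monic polynomials. We identify this algebra with $\Lambda$ by writing $f=\prod_s(y-t_s)$. The images of $a_0,\dots,a_n$ in $\Lambda$ are linearly independent, so all the generators $c_{ij}$ occur as coefficients of the coaction. Thus the coaction is inner faithful.

An element $z\in\Lambda$ is $K_d$-invariant if and only if it acts on $(V^{\otimes m})_f$ by the scalar $z(f)$ for all monic regular $f\in W$ and all $m$ divisible by $d$. By Lemma \ref{orbit}, this means that $z(f^{\mathbf m})=z(f)$ whenever $d$ divides $|\mathbf m|$, i.e., that $z$ is $G$-invariant. This proves (i).

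We pass to (ii). Let $\Lambda_0=k[t_1,\dots,t_n]^G$. As $G$ is a reflection group, $\Lambda_0\subset\Lambda$ is a finite extension of graded polynomial algebras. Hence $\Lambda$ is a free $\Lambda_0$-module of rank $[G:S_n]$.

The matrices $\alpha(\tau)$ have entries in $k\subset F$, so the formula $\tau*\mathbf t=\alpha(\tau)\tau(\mathbf t)$ defines a continuous semilinear action of ${\rm Gal}(\overline F/F)$ on $\overline F^n$. By Galois descent, its fixed vectors form an $F$-structure on $\overline F^n$, which is Zariski dense since $F$ is infinite. Thus there exists $\mathbf t\in\overline F^n$ such that the $\ell$-th powers of its coordinates are nonzero and distinct, and
\begin{equation}\label{descent}
\tau(\mathbf t)=\alpha(\tau)^{-1}\mathbf t,\qquad\tau\in{\rm Gal}(\overline F/F).
\end{equation}

By (\ref{descent}), evaluation at $\mathbf t$ is a homomorphism $\Lambda_0\to F$. Let $L'=F\otimes_{\Lambda_0}\Lambda$. The $\overline F$-points of $L'$ are the $S_n$-orbits in $G\mathbf t$. The stabilizer of $\mathbf t$ in $G$ is trivial, so the map $wS_n\mapsto S_nw^{-1}\mathbf t$ is a bijection from $G/S_n$ onto the set of these points. It is ${\rm Gal}(\overline F/F)$-equivariant by (\ref{descent}). Since $\dim_FL'=[G:S_n]$, we conclude that $L'$ is an \'etale $F$-algebra with the same Galois set as $L$. So $L'\cong L$.

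By (i), the coaction of $K_d$ on $\Lambda$ is $\Lambda_0$-linear. Hence it induces an $F$-linear coaction on $L'$. Let $z\in L'$ be invariant, and let $f\in\overline F\otimes W$ be the monic polynomial whose roots are the coordinates of $\mathbf t$. For $m$ divisible by $d$, the space $(V^{\otimes m})_f$ is an $L'$-module, on which $z$ acts by the scalar $z(f)$. By Lemma \ref{orbit} for $\Omega=\overline F$, we get $z(f^{\mathbf m})=z(f)$ whenever $d$ divides $|\mathbf m|$. These polynomials $f^{\mathbf m}$ exhaust the $\overline F$-points of $L'$. Therefore $z\in F$, which completes the proof.

\subsection{Consequences}

We first show that every finite group appears as a quotient, for any choice of $\ell$.

\begin{corollary}\label{allgroups}
Let $F\ne k$ be a finitely generated field over $k$. Let $E/F$ be an extension of degree $n$, and $\Gamma\subset S_n$ the Galois group of its Galois closure. Then for every $\ell\ge2$ there exists a coaction of $K=K_{n,\ell}$ on a field $L$ such that $L^K=F$, the Galois closure of $L/F$ contains $E$, and the Galois group of the coaction is $(\mathbb Z/\ell)^n\rtimes\Gamma$.

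In particular, every finite group is a quotient, with abelian kernel, of the Galois group of a coaction on a field of a Hopf algebra whose dimension is a power of $2$.
\end{corollary}

\begin{proof}
The field $F$ is Hilbertian, and over a Hilbertian field every finite split embedding problem with abelian kernel has a surjective solution (\cite{FJ}, Sections 13.4 and 16.4). So the surjection ${\rm Gal}(\overline F/F)\to\Gamma$ lifts to a surjection $\alpha$ onto $(\mathbb Z/\ell)^n\rtimes\Gamma\subset G(\ell,1,n)$. This group acts faithfully and transitively on $(\mathbb Z/\ell)^n$. Hence $\alpha$ defines a field extension $L/F$, whose Galois closure is the fixed field of ${\rm Ker}(\alpha)$ and thus contains $E$. Now apply Theorem \ref{main}(ii) with $d=1$.

For the last statement, let a given finite group $\Gamma$ act on $E=k(x_\gamma,\ \gamma\in\Gamma)$ by permuting the variables, and take $F=E^\Gamma$ and $\ell=2$.
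\end{proof}

Next, extensions of invariants cannot in general be broken into Galois or solvable steps.

\begin{corollary}\label{primitive}
Let $\ell$ be a prime, and let $n\ge5$ be prime to $\ell$. Then a Hopf algebra of dimension $\ell^{n^2-1}$ coacts inner faithfully on a field $L$ so that $L$ has degree $\ell^{n-1}$ over the invariants, this extension has no proper intermediate fields, and the Galois group of the coaction is the nonsolvable group $(\mathbb Z/\ell)^{n-1}\rtimes S_n$.
\end{corollary}

\begin{proof}
Take $d=\ell$ in Theorem \ref{main}(i), and invert the nonzero invariants. We get a coaction on $L=k(t_1,\dots,t_n)^{S_n}$ with invariants $k(t_1,\dots,t_n)^G$. Here $G=M\rtimes S_n$, where $M\subset\mathbb F_\ell^n$ is the space of vectors with zero sum of coordinates. Since $\ell$ does not divide $n$, the $S_n$-module $M$ is irreducible. Hence $S_n$ is a maximal subgroup of $G$, and the statement follows from Remark \ref{faithful}.
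\end{proof}

\begin{corollary}\label{quartic}
For every extension $L/F$ of degree at most $4$ of fields containing $k$, there is a coaction on $L$ of a finite dimensional Hopf algebra over $k$ whose field of invariants is $F$.
\end{corollary}

\begin{proof}
Extensions of degree at most $2$ are Galois. The groups $G(3,3,2)$ and $G(2,2,3)$ act on $G/S_n$ as the full symmetric groups on $3$ and $4$ points, respectively. So Theorem \ref{main}(ii) applies to every cubic and every quartic extension, with Hopf algebras of dimensions $3^3$ and $2^8$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $n=2$. For $f=y^2+a_1y+a_0=(y-t_1)(y-t_2)$, the element $\rho_f(a_1)$ acts on $V$, in the basis $1,x$, by the matrix
$$
\begin{pmatrix}a_1&(q-1)a_0\\ 1-q&qa_1\end{pmatrix}.
$$
Its eigenvalues are $-(qt_1+t_2)$ and $-(t_1+qt_2)$, in agreement with Lemma \ref{eigen}. For $d=\ell$ the element $a_0$ is invariant, so we may set $a_0=1$. We obtain a coaction of a Hopf algebra of dimension $\ell^3$ on the field $k(t+t^{-1})$ with invariants $k(t^\ell+t^{-\ell})$. So the quotient map is given by the Chebyshev polynomial. The elements $\rho_f(a_1)$ are root of unity analogues of the twisted primitive elements of Koornwinder \cite{K}.
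\end{example}

\begin{example}
The smallest case of Corollary \ref{primitive} is $\ell=2$, $n=5$. Here a Hopf algebra of dimension $2^{24}$ gives an extension of degree $16$. The Galois group is the Weyl group of type $D_5$, of order $2^7\cdot3\cdot5$.
\end{example}

\begin{example}
The coaction of $K=K_{n,\ell}$ on the polynomial ring $A=k[a_0,\dots,a_n]$ is linear, and its invariants form the polynomial ring $B=k[a_n,b_0,\dots,b_{n-1}]$. Indeed, $B\subset A^K$, and $A$ is free of rank $\ell^n$ over $B$. So the fiber of ${\rm Spec}\,A\to{\rm Spec}\,B$ through a regular point $f$ consists of the $\ell^n$ points $f^{\mathbf m}$. By Lemma \ref{orbit}, an invariant is constant on such fibers, so it lies in the quotient field of $B$. Being integral over $B$, it lies in $B$.

Thus $K$ behaves like a reflection group with degrees $1,\ell,\dots,\ell$. However, for $n\ge2$ the extension of quotient fields is not normal, so $B$ is not the ring of invariants of any group of automorphisms of $A$.
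\end{example}

\begin{remark}
For $n\ge3$, neither $K=K_{n,\ell}$ nor its dual is pointed. For $K^*$ this follows from the result of \cite{EW2} quoted in the introduction. For $K$, note that $c_{0j}=c_{nj}=0$ for $0<j<n$ by Corollary \ref{inv}. Hence the $c_{ij}$ with $0<i,j<n$ span a subcoalgebra. They are linearly independent, as one sees from (\ref{X}) by letting them act on $k\oplus V$. So this subcoalgebra is simple, of dimension $(n-1)^2$.
\end{remark}

\section{Coactions on central simple algebras}

\subsection{The realization theorem}

If we allow coactions on matrices, then every finite extension occurs, and semisimple Hopf algebras suffice. The proof uses the bismash products of \cite{T} and Drinfeld twists. For related constructions of Hopf actions on central division algebras, see \cite{CE}.

\begin{theorem}\label{csa}
Let $Q/F$ be a finite extension of fields containing $k$, and let $B$ be a central simple algebra over $Q$. Then for some $N$ the algebra ${\rm Mat}_N(B)$ admits a coaction of a semisimple Hopf algebra over $k$ whose field of central invariants is $F$.
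\end{theorem}

\begin{proof}
Let $n=[Q:F]$, and let $\Gamma_Q\subset\Gamma_F$ be the absolute Galois groups. Since $k$ contains all roots of unity, the Brauer class of $B$ is the pullback of a normalized cocycle $\psi\in Z^2(G_0,k^\times)$ under a continuous homomorphism $\beta:\Gamma_Q\to G_0$, where $G_0$ is a finite group.

Let $G=G_0^n\rtimes S_n$, and let $G_1\subset G$ be the stabilizer of $1\in\{1,\dots,n\}$. Projection to the first coordinate is a homomorphism $G_1\to G_0$, by means of which we regard $\psi$ as a cocycle on $G_1$. A choice of coset representatives for $\Gamma_F/\Gamma_Q$ gives the induced homomorphism $\alpha:\Gamma_F\to G$. Its image is transitive on $\{1,\dots,n\}$, we have $\alpha^{-1}(G_1)=\Gamma_Q$, and the composition $\Gamma_Q\to G_1\to G_0$ is $\beta$.

Let $E$ be the $G$-Galois algebra over $F$ defined by $\alpha$ (it need not be a field). Then $E^{G_1}=Q$, and $E$ is the $G_1$-Galois algebra over $Q$ defined by $\alpha|_{\Gamma_Q}$. So the crossed product $D=E\rtimes_\psi G_1$ is a central simple $Q$-algebra which is Brauer equivalent to $B$.

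Let $G_2\subset S_n\subset G$ be generated by a cycle of length $n$. Then $G=G_1G_2$ and $G_1\cap G_2=1$. For $h\in G_2$ and $x\in G_1$, write $hx=(h\triangleright x)(h\triangleleft x)$, where $h\triangleright x\in G_1$ and $h\triangleleft x\in G_2$. Let $H$ be the corresponding bismash product. It is a semisimple Hopf algebra with basis $h\delta_x$, which contains ${\rm Fun}(G_1)$ as a Hopf subalgebra, and in which
$$
h\delta_x=\delta_{h\triangleright x}h,\qquad
\Delta(h\delta_z)=\sum_{xy=z}h\delta_x\otimes(h\triangleleft x)\delta_y.
$$

Let $H$ act on the skew group algebra $D_0=E\rtimes G_1$ as follows: $\delta_x$ is the projection onto $Ex$, and $h\cdot(ex)=h(e)(h\triangleright x)$. For $a\in Ex$, we have $ha=(h\cdot a)(h\triangleleft x)$ in $E\rtimes G$. Hence
$$
h\cdot(ab)=(h\cdot a)\bigl((h\triangleleft x)\cdot b\bigr),\qquad a\in Ex,\ b\in D_0.
$$
Thus $D_0$ is an $H$-module algebra, and $D_0^H=E^{G_2}$.

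The element $J=\sum_{x,y}\psi(x,y)\delta_x\otimes\delta_y$ is a Drinfeld twist for $H$. Twisting the multiplication of $D_0$ by $J$, we obtain $D$, which is therefore a module algebra over $H^J$. Twisting changes neither the module structure nor the counit, so the invariants of $D$ are still $E^{G_2}$. Hence the central invariants are $E^{G_1}\cap E^{G_2}=E^G=F$.

Finally, ${\rm Mat}_{N'}(D)\cong{\rm Mat}_N(B)$ for some $N,N'$. Letting $H^J$ act entrywise, we get the required coaction of the Hopf algebra $(H^J)^*$, which is semisimple by the Larson--Radford theorem.
\end{proof}

\subsection{Galois bimodules}

Following \cite{E}, a {\it Galois bimodule} over $B$ is a $B$-bimodule $P$ which is free of the same finite rank $r\ge1$ on both sides and satisfies $P\otimes_BP\cong P^r$. Its {\it center} consists of the elements of $B$ whose left and right actions on $P$ agree. We recall two results from \cite{E}, Section 2. First, a coaction of a finite dimensional Hopf algebra $K$ on $B$ makes $B\otimes K$ a Galois bimodule, whose center is the algebra of central invariants. Second, suppose $B$ is central simple over $Q$, and $P$ is a Galois bimodule with center $F$. Then $[Q:F]<\infty$, and some nonzero multiple of $P$ is a multiple of $B\otimes_FB$.

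\begin{corollary}
Let $P$ be a Galois bimodule over a central simple algebra $B$, whose center contains $k$. Then for some $N$ there is a coaction of a semisimple Hopf algebra $K$ on ${\rm Mat}_N(B)$ such that the bimodules ${\rm Mat}_N(P)$ and ${\rm Mat}_N(B)\otimes K$ have isomorphic nonzero multiples.
\end{corollary}

\begin{proof}
Apply Theorem \ref{csa} to the center $F$ of $P$. The two bimodules are Galois bimodules over ${\rm Mat}_N(B)$ with center $F$. So each of them has a nonzero multiple which is a multiple of ${\rm Mat}_N(B)\otimes_F{\rm Mat}_N(B)$.
\end{proof}

\end{document}
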